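\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\FOM}{\mathsf{FO}[\mathsf{Mod}_q]}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Modular Convergence Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a prime and let $\varphi$ be a first-order sentence about graphs that may also use quantifiers counting modulo $q$. Kolaitis and Kopparty proved that the probability that $G(n,p)$ satisfies $\varphi$ converges along each residue class of $n$ modulo $q$, to a rational number that does not depend on $p\in(0,1)$. We give a short, self-contained proof of this theorem, including the computability of the limits and an exponential rate of convergence.

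The new step is the treatment of the existential quantifier. We write the quantified condition as a linear combination of counts attached to the quantified vertex, and replace the coefficients by constants. The resulting polynomial in the edges either is zero or, with overwhelming probability, is nonzero at some vertex. This dichotomy replaces the analysis of the joint distribution of labelled subgraph counts, which is the longest part of the original proof.
\end{abstract}

\section{Introduction}

The random graph $G(n,p)$ has vertex set $[n]$, and contains each possible edge independently with probability $p$. Throughout, $p\in(0,1)$ is a constant. A basic question about a logic is how the probabilities of its sentences behave on $G(n,p)$ as $n$ grows. For first-order logic $\FO$, the answer is the zero-one law of Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and of Fagin \cite{Fagin}: each of these probabilities tends to $0$ or to $1$.

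Counting changes the answer. The logic $\FOM$ adds to $\FO$ the formulas $\Mod_q^i y\,\varphi$, which assert that the number of vertices $y$ satisfying $\varphi$ is congruent to $i$ modulo $q$. It can express that $q$ divides $n$, so its probabilities need not converge. Kolaitis and Kopparty \cite{KK} showed that, for prime $q$, this is the only obstruction: there is a limit along each residue class of $n$ modulo $q$. They called this the \emph{modular convergence law}. Our purpose is to give a short proof of it (Theorem~\ref{thm:main}) that uses no outside result beyond the Cauchy--Schwarz inequality, Fermat's little theorem and the orthogonality of characters.

\subsection{Methods}

We translate formulas into \emph{terms}. These are $\Z_q$-valued expressions built from edge and equality indicators by addition, multiplication and summation over vertices. Boolean connectives and counting quantifiers translate exactly. The problem is to express by a term the statement that $T(\x,y)\ne0$ for some vertex $y$.

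Multiplying out gives
\[
T(\x,y)=\sum_j A_j(\x)\,B_j(\x,y),
\]
where $A_j$ does not mention $y$, and $B_j$ counts configurations that are connected to $y$ without passing through $\x$. The random variables $A_j$ and $B_j$ are dependent, but we never need to know how. We replace the $A_j$ by arbitrary constants $\alpha_j$ and regard $\sum_j\alpha_jB_j$ as a polynomial in the edges. If it is the zero polynomial, there is no witness $y$ outside $\x$. If it is not, then there is a witness with probability $1-2^{-\Omega(n)}$. There are only constantly many vectors $\alpha$, so with high probability this holds for all of them at once, and in particular for the one that actually occurs. Hence the existence of a witness outside $\x$ is decided by the values $A_j(\x)$ and the equalities among the entries of $\x$. Any function of these is again a term.

For example, let $q=2$ and $T(x,y)=\deg(x)\cdot E(x,y)\deg(y)$. We replace $\deg(x)$ by $\alpha$ and get a nonzero polynomial exactly when $\alpha=1$. So, with high probability, the vertices $x$ that have a witness are exactly those of odd degree.

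The dichotomy follows from a bound on the bias of polynomials whose monomials are connected. The same bound gives the limiting distribution of a term without free variables, and this completes the proof.

\subsection{Comparison with earlier work}

The closest work is \cite{KK}, and we know of no other proof of the law. We keep its plan of eliminating quantifiers and then proving equidistribution. We also keep its method of bounding bias through disjoint copies of a connected monomial of top degree. The bias bound itself (Lemma~\ref{lem:gip}) is due to Babai, Nisan and Szegedy \cite{BNS} for $q=2$ and $p=1/2$. It was extended in \cite{KK} by means of a generalized Gowers norm, following Viola and Wigderson \cite{VW}. We reprove it by running the underlying Cauchy--Schwarz argument as a direct induction, and claim no novelty for that.

The difference lies in the quantifier elimination, which occupies Sections 5--8 of the arXiv version of \cite{KK}. That argument characterizes the feasible vectors of labelled subgraph counts, and the ways in which such a vector extends to one more vertex. It then determines the joint law of linearly many such vectors in a conditioned random graph. Our argument needs none of these steps, and needs no information about automorphisms.

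Terms are essentially the linear combinations of homomorphism counts studied in \cite{Lovasz}. Dvo\v{r}\'ak \cite{Dvorak} translated counting logic into such combinations, and Lichter, Pago and Seppelt \cite{LPS} did so modulo a prime. Benedikt and Zhukovskii \cite{BZ} use a real-valued term language to prove concentration on random graphs. Testing a disjunction by a random linear combination, as we do in Lemma~\ref{lem:witness}, goes back to Razborov \cite{Razborov} and Smolensky \cite{Smolensky}. The equidistribution part of \cite{KK} was extended to sparse graphs by DeMarco, Kahn and Redlich \cite{DKR}, and to subgraphs of growing size by Atserias and Dawar \cite{AD}.

\paragraph{Organization of this paper:} Section~\ref{sec:law} reduces the law to two theorems about terms. Section~\ref{sec:closed} proves the one about distributions, using a bias bound that is proved in Section~\ref{sec:bias}. Section~\ref{sec:qe} eliminates quantifiers.

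\section{The Modular Convergence Law}\label{sec:law}

Fix a prime $q$ and put $\omega=e^{2\pi\sqrt{-1}/q}$. Asymptotic statements are for large $n$, and implied constants may depend on $p$, $q$ and the formula or term under discussion.

\begin{theorem}[Kolaitis and Kopparty]\label{thm:main}
For each $\FOM$ sentence $\varphi$ there are rational numbers $a_0,\dots,a_{q-1}$ with the following property. For all $p\in(0,1)$ and all $i\in\{0,\dots,q-1\}$,
\[
\Pr[G(n,p)\models\varphi]=a_i\pm2^{-\Omega(n)}\qquad\text{as $n\to\infty$ with $n\equiv i \pmod q$.}
\]
The $a_i$ are computable from $\varphi$, and their denominators are powers of $q$.
\end{theorem}

An \emph{atom} is an expression $E(u,u')$ or $[u=u']$, where $u,u'$ are variables ranging over vertices. Its value is $1\in\Z_q$ if the vertices are adjacent (respectively, equal), and $0$ otherwise. A \emph{term} is built from atoms and constants in $\Z_q$ by addition, multiplication, and summation $\sum_z$ over all vertices. It is \emph{closed} if it has no free variables. We write $T^G(\w)$ for the value of $T(\x)$ at a tuple $\w$ of vertices of $G$.

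Any function of finitely many terms is a term. Indeed, for $g:\Z_q^r\to\Z_q$, Fermat's little theorem gives
\begin{equation}\label{eq:interp}
g(T_1,\dots,T_r)=\sum_{\alpha\in\Z_q^r}g(\alpha)\prod_{j=1}^r\bigl(1-(T_j-\alpha_j)^{q-1}\bigr).
\end{equation}

The law follows from the next two results.

\begin{theorem}[Formulas are almost surely terms]\label{thm:qe}
From an $\FOM$ formula $\varphi(x_1,\dots,x_k)$, $k\ge0$, one can compute a term $T(x_1,\dots,x_k)$ such that, for every $p\in(0,1)$, the following holds for $G=G(n,p)$ with probability $1-2^{-\Omega(n)}$. For all $\w\in[n]^k$, the value $T^G(\w)$ is $1$ if $G\models\varphi(\w)$, and is $0$ otherwise.
\end{theorem}

\begin{theorem}[Closed terms converge along residue classes]\label{thm:closed}
From a closed term $T$ one can compute rationals $a_0,\dots,a_{q-1}$, whose denominators are powers of $q$, such that for every $p\in(0,1)$ and $n\equiv i\pmod q$,
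\[
\Pr[T^{G(n,p)}=1]=a_i\pm2^{-\Omega(n)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:qe} with $k=0$, and then Theorem~\ref{thm:closed}.
\end{proof}

\section{The Distribution of Closed Terms}\label{sec:closed}

For a pair $e\in\binom{[n]}2$, let $X_e$ indicate whether $e$ is an edge. For a set $M$ of pairs, let $X_M=\prod_{e\in M}X_e$, and let $V(M)$ be the union of the pairs in $M$. Every $\Z_q$-valued function $f$ of a graph on $[n]$ is uniquely a multilinear polynomial $\sum_Mf_MX_M$. We call $M$ a \emph{monomial of} $f$ if $f_M\neq0$. For a term $T$, we write $T(\w)$ for the polynomial $G\mapsto T^G(\w)$. Expectations of functions of the $X_e$ are taken over $G(n,p)$.

\subsection{Preliminary lemmas}

Let $W\subseteq[n]$. The \emph{body} of $M$ is $V(M)\setminus W$. A nonempty $M$ is \emph{$W$-connected} if each of its pairs meets the body, and $M$ induces a connected graph on the body. For $W=\emptyset$ this is ordinary connectivity. The following estimate is proved in Section~\ref{sec:bias}.

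\begin{lemma}[Bias]\label{lem:bias}
For each $d\geq1$ there is $\rho=\rho(d,p,q)\in(0,1)$ with the following property. Let $f$ be a polynomial of degree at most $d$ whose monomials of size $d$ are all $W$-connected. If $m$ of these monomials have pairwise disjoint bodies, then $|\E\,\omega^f|\le\rho^m$.
\end{lemma}

We next break terms into pieces with connected monomials. Let $\x=(x_1,\dots,x_k)$ with $k\ge0$. We write $\sum_{z\notin\x}S$ for the term $\sum_zS\prod_i(1-[z=x_i])$.

\begin{definition}\label{def:rooted}
A term $B(\x,y)$ is \emph{rooted} if it has the form $\sum_{z_1\notin\x}\cdots\sum_{z_\ell\notin\x}\pi$, where $\ell\ge0$ and $\pi$ is a possibly empty product of atoms such that:
\begin{enumerate}
\item[(a)] every atom of $\pi$ contains at least one of $y,z_1,\dots,z_\ell$;
\item[(b)] the graph on $\{y,z_1,\dots,z_\ell\}$ that joins two variables when they share an atom of $\pi$ is connected.
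\end{enumerate}
A \emph{$t$-local} term is a $\Z_q$-linear combination of rooted terms, each with $k+1+\ell\le t$.
\end{definition}

\begin{lemma}[Separation]\label{lem:sep}
\leavevmode
\begin{enumerate}
\item[(i)] Every closed term equals a polynomial in terms $\sum_yB(y)$, with $B$ rooted and $k=0$.
\item[(ii)] Every term $T(\x,y)$ equals a finite sum $\sum_jA_j(\x)B_j(\x,y)$, where the $A_j$ are terms and the $B_j$ are rooted terms.
\end{enumerate}
\end{lemma}

\begin{proof}
After renaming bound variables and multiplying out, a term becomes a linear combination of terms $\sum_{z_1}\cdots\sum_{z_\ell}\pi$, with $\pi$ a product of atoms. It suffices to treat one of these. If it is closed, it factors over the components of the graph that joins variables sharing an atom. Calling one variable in each component $y$ gives (i).

For (ii), apply to each summation the identity
\[
\sum_zS(z)=\sum_{z\notin\x}S(z)+\sum_{i=1}^kS(x_i)\prod_{j<i}\bigl(1-[x_j=x_i]\bigr)
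\]
and multiply out. This reduces us to a term $\sum_{z_1\notin\x}\cdots\sum_{z_\ell\notin\x}\pi$. Take the component of $y$ in the graph of Definition~\ref{def:rooted}(b). The atoms and summations that involve a variable of this component form a rooted term $B(\x,y)$. The remaining ones form a term $A(\x)$, and the given term is $AB$.
\end{proof}

For $\w\in[n]^k$ we always write $W=\{w_1,\dots,w_k\}$. By the \emph{configuration} $(M,\w,v)$ we mean the graph with vertex set $V(M)\cup W\cup\{v\}$, edge set $M$, and distinguished vertices $w_1,\dots,w_k,v$.

\begin{lemma}[Monomials of local terms]\label{lem:mono}
Let $Q(\x,y)$ be $t$-local, let $\w\in[n]^k$ and let $v\in[n]\setminus W$.
\begin{enumerate}
\item[(i)] If $M$ is a monomial of $Q(\w,v)$, then $(M,\w,v)$ has at most $t$ vertices. If also $M\neq\emptyset$, then $M$ is $W$-connected and $v\in V(M)$.
\item[(ii)] The coefficient of $X_M$ in $Q(\w,v)$ depends only on $Q$ and the isomorphism type of $(M,\w,v)$. In particular, it does not depend on $n$.
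\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may assume that $Q$ is rooted. Assign $\w$ to $\x$, $v$ to $y$, and vertices outside $W$ to $z_1,\dots,z_\ell$. Let $U$ be the set of values of $y,z_1,\dots,z_\ell$. If an equality atom fails, or an edge atom has equal arguments, then $\pi$ becomes $0$. Otherwise it becomes $X_M$, where $M$ is the set of pairs named by the edge atoms.

In the second case, two variables that share an atom have values that are equal or form a pair in $M$. So $M$ induces a connected graph on $U$, by (b). Every pair in $M$ lies in $U\cup W$, and meets $U$ by (a). Thus either $M=\emptyset$ and $U=\{v\}$, or $M$ is $W$-connected with body $U$. Since $|U\cup W|\le t$, this proves (i).

The coefficient of $X_M$ is the number, modulo $q$, of assignments that produce $M$. We have just seen that they all take values in $V(M)\cup\{v\}$. This proves (ii).
\end{proof}

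\subsection{Proof of Theorem~\ref{thm:closed}}

By Lemma~\ref{lem:sep}(i), $T=g(C_1,\dots,C_r)$, where $C_j=\sum_yB_j(y)$ and each $B_j$ is rooted. Choose $t$ so that all the $B_j$ are $t$-local. Let $\beta_j$ be the constant coefficient of $B_j(v)$, which by Lemma~\ref{lem:mono} does not depend on $v$ or $n$. Put $D=(C_j-n\beta_j)_{j=1}^r$.

For $c\in\Z_q^r$, the polynomial $c\cdot D$ has constant coefficient zero. For $M\neq\emptyset$, its coefficient of $X_M$ is the sum, over $v\in V(M)$, of the coefficients of $X_M$ in $\sum_jc_jB_j(v)$. By Lemma~\ref{lem:mono}, this depends only on the isomorphism type of $M$, and vanishes unless $M$ is connected and has at most $t$ vertices. Therefore the subspace
\[
L=\{c\in\Z_q^r: c\cdot D\text{ is the zero polynomial}\}
\]
is the same for all $n\ge t$.

If $c\in L$, then $\E\,\omega^{c\cdot D}=1$. If $c\notin L$, take a monomial of $c\cdot D$ of largest size. It has $\lfloor n/t\rfloor$ vertex-disjoint copies in $[n]$, and all of them are monomials of $c\cdot D$. Lemma~\ref{lem:bias}, with $W=\emptyset$, gives $|\E\,\omega^{c\cdot D}|\le2^{-\Omega(n)}$. Hence, for $u\in\Z_q^r$,
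\[
\Pr[D=u]=q^{-r}\sum_{c\in\Z_q^r}\omega^{-c\cdot u}\,\E\,\omega^{c\cdot D}
=q^{-r}\sum_{c\in L}\omega^{-c\cdot u}\pm2^{-\Omega(n)}.
\]
The main term is $1/|L^\perp|$ if $u\in L^\perp$, and $0$ otherwise. Since $T=g(n\beta+D)$, the theorem holds with
\[
a_i=\frac{|\{u\in L^\perp: g(i\beta+u)=1\}|}{|L^\perp|}.
\]
This does not involve $p$, and $|L^\perp|$ is a power of $q$. Finally, $g$ comes from the explicit rewriting in Lemma~\ref{lem:sep}, and $\beta$ and $L$ can be computed by expanding the polynomials at $n=t$. \qed

\section{The Bias of Polynomials}\label{sec:bias}

We deduce Lemma~\ref{lem:bias} from the bound of \cite{BNS,KK} for sums of disjoint monomials.

\begin{lemma}\label{lem:gip}
For each $d\ge1$ there is $\rho_d\in(0,1)$, depending only on $d,p,q$, with the following property. Let $X_1,\dots,X_N$ be independent bits, each equal to $1$ with probability $p$. Let
\[
f=\sum_{i=1}^mc_iX_{M_i}+h,
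\]
where $M_1,\dots,M_m\subseteq[N]$ are disjoint sets of size $d$, each $c_i\in\Z_q$ is nonzero, and $h$ is a multilinear polynomial over $\Z_q$ of degree less than $d$. Then $|\E\,\omega^f|\le\rho_d^m$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, $h$ is constant and $|\E\,\omega^f|=\prod_i|1-p+p\,\omega^{c_i}|$. Each factor is one of finitely many numbers less than $1$.

Let $d\ge2$. Choose one variable $Y_i$ from each $M_i$, and let $M_i'$ be the rest of $M_i$. Let $Z$ consist of all variables other than $Y=(Y_1,\dots,Y_m)$, and let $Y'$ be an independent copy of $Y$. By Cauchy--Schwarz,
\[
|\E\,\omega^f|^2\le\E_Z\bigl|\E_Y\,\omega^{f(Y,Z)}\bigr|^2=\E_{Y,Y'}\,\E_Z\,\omega^{f(Y,Z)-f(Y',Z)}.
\]
Fix $Y$ and $Y'$. The monomials of $h$ that contain no $Y_i$ cancel in the exponent, and the others have degree less than $d-1$ in $Z$. So the exponent is $\sum_ic_i(Y_i-Y_i')Z_{M_i'}$ plus a polynomial of degree less than $d-1$. By induction, the inner expectation has absolute value at most $\rho_{d-1}^{|\{i\,:\,Y_i\ne Y_i'\}|}$. The events $Y_i\neq Y_i'$ are independent and have probability $\theta=2p(1-p)$. Hence $|\E\,\omega^f|^2\le(1-\theta+\theta\rho_{d-1})^m$, and we take $\rho_d=(1-\theta+\theta\rho_{d-1})^{1/2}$.
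\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Let $M_1,\dots,M_m$ be the given monomials. Each pair in $M_i$ meets the body of $M_i$ and no other body. So the $M_i$ are disjoint, and no pair in $\bigcup_iM_i$ joins two different bodies. A $W$-connected subset of $\bigcup_iM_i$ therefore lies in a single $M_i$. It follows that the only monomials of $f$ of size $d$ inside $\bigcup_iM_i$ are the $M_i$ themselves.

Now condition on all $X_e$ with $e\notin\bigcup_iM_i$. Every other monomial of size $d$ loses a variable, so $f$ takes the form required in Lemma~\ref{lem:gip}. Apply that lemma and average over the conditioning.
\end{proof}

\section{Quantifier Elimination}\label{sec:qe}

\subsection{Finding witnesses}

The \emph{equality pattern} of $\w\in[n]^k$ is the matrix $([w_i=w_j])_{i,j\le k}$.

\begin{lemma}[Dichotomy]\label{lem:witness}
Let $Q(\x,y)$ be $t$-local, let $n\ge t$, and let $\w\in[n]^k$. One of the following holds, and which one depends only on $Q$ and the equality pattern of $\w$.
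\begin{enumerate}
\item[(0)] $Q(\w,v)$ is the zero polynomial for every $v\notin W$.
\item[(1)] $Q(\w,v)$ is a nonzero polynomial for every $v\notin W$.
\end{enumerate}
In case (1), for $G=G(n,p)$ and uniformly in $\w$,
\[
\Pr\bigl[Q^G(\w,v)=0\text{ for all }v\notin W\bigr]\le2^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}
Suppose $M$ is a monomial of $Q(\w,v)$. The configuration $(M,\w,v)$ has at most $t$ vertices. So it has an isomorphic copy $(M',\w',v')$ in $[n']$ whenever $n'\ge t$, $\w'$ has the same equality pattern as $\w$, and $v'$ is not an entry of $\w'$. By Lemma~\ref{lem:mono}(ii), $M'$ is a monomial of $Q(\w',v')$. This proves the first assertion. It also shows that in case (1) the polynomials $Q(\w,v)$, $v\notin W$, have a common degree $d\le\binom t2$.

If $d=0$, they are nonzero constants and we are done. Otherwise, take a monomial $M$ of size $d$ of some $Q(\w,v)$. Choose $m=\lfloor(n-k)/t\rfloor$ copies $(M_i,\w,v_i)$ of $(M,\w,v)$ whose bodies are pairwise disjoint. Then $M_i$ is a monomial of $Q(\w,v_i)$. For $j\ne i$ it is not a monomial of $Q(\w,v_j)$, because $v_j\notin V(M_i)$.

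For $c\in\Z_q^m$, let $f_c=\sum_ic_iQ(\w,v_i)$. This polynomial has degree at most $d$, its nonempty monomials are $W$-connected, and they include every $M_i$ with $c_i\neq0$. By Lemma~\ref{lem:bias}, $|\E\,\omega^{f_c}|\le\rho^{|\{i\,:\,c_i\ne0\}|}$. Therefore
\[
\Pr\bigl[Q^G(\w,v_i)=0\text{ for all }i\bigr]
=q^{-m}\sum_{c\in\Z_q^m}\E\,\omega^{f_c}
\le\left(\frac{1+(q-1)\rho}{q}\right)^{m}\le2^{-\Omega(n)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qe}}

We use induction on $\varphi$, writing $\forall$ as $\neg\exists\neg$. Atomic formulas are given by atoms. If $T'$ and $T''$ are terms for $\varphi'$ and $\varphi''$, we use
\[
1-T'\ \text{ for }\neg\varphi',\qquad
T'T''\ \text{ for }\varphi'\wedge\varphi'',\qquad
1-\Bigl(\sum_yT'-i\Bigr)^{q-1}\ \text{ for }\Mod_q^iy\,\varphi'.
\]
These are correct on every graph on which $T'$ and $T''$ are correct at all tuples.

It remains to treat $\varphi(\x)=\exists y\,\varphi'(\x,y)$. Let $T'$ be the term for $\varphi'$. By Lemma~\ref{lem:sep}(ii), $T'=\sum_{j=1}^rA_j(\x)B_j(\x,y)$ with each $B_j$ rooted. For $\alpha\in\Z_q^r$ put
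\[
Q_\alpha=\sum_{j=1}^r\alpha_jB_j.
\]
These terms are all $t$-local for a common $t$. For an equality pattern $\Pi$, let $g(\Pi,\alpha)\in\{0,1\}$ be the case of Lemma~\ref{lem:witness} that holds for $Q_\alpha$ and $\Pi$. Set $g(\Pi,\alpha)=0$ for matrices $\Pi$ that are not equality patterns. The function $g$ depends on neither $n$ nor $p$, and can be computed by expanding the polynomials at $n=t$.

Apply Lemma~\ref{lem:witness} and a union bound over the $n^kq^r$ pairs $(\w,\alpha)$. With probability $1-2^{-\Omega(n)}$, for \emph{all} $\w$ and \emph{all} $\alpha$,
\begin{equation}\label{eq:all}
Q_\alpha^G(\w,v)\neq0\text{ for some }v\notin W
\quad\Longleftrightarrow\quad
g\bigl(([w_i=w_j])_{i,j},\alpha\bigr)=1.
\end{equation}
Suppose that $G$ has this property and that $T'$ is correct on $G$ at all tuples. Given $\w$, we may use \eqref{eq:all} with $\alpha=(A_1^G(\w),\dots,A_r^G(\w))$. For this $\alpha$, the value $Q_\alpha^G(\w,v)$ is the truth value of $\varphi'(\w,v)$. Thus
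\[
S(\x)=g\bigl(([x_i=x_j])_{i,j},A_1(\x),\dots,A_r(\x)\bigr),
\]
which is a term by \eqref{eq:interp}, indicates whether $\varphi'$ has a witness outside $\x$. The only other candidates are $x_1,\dots,x_k$. So
\[
T(\x)=1-\bigl(1-S(\x)\bigr)\prod_{i=1}^k\bigl(1-T'(\x,x_i)\bigr)
\]
is the required term for $\varphi$. \qed

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} is complete. It also gives the following complements, which appear in \cite{KK}.

\begin{enumerate}
\item \emph{Low-degree approximation.} A closed term is a polynomial in the edges whose degree is bounded independently of $n$. So every sentence agrees with such a polynomial with probability $1-2^{-\Omega(n)}$. Atserias and Dawar \cite{AD} showed, for $q=2$, that the degree must in general grow as a tower in the quantifier depth.

\item \emph{Subgraph counts determine truth.} In a term $\sum_yB(y)$ from Lemma~\ref{lem:sep}(i), group the assignments according to which variables receive equal values. Each group contributes zero, or the number of injective homomorphisms from a fixed connected graph. So finitely many such numbers, taken modulo $q$, decide a given sentence with probability $1-2^{-\Omega(n)}$.

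\item \emph{All limits occur.} Let $a_0,\dots,a_{q-1}\in[0,1]$ be multiples of $q^{-s}$. For $j\le s$, let $F_j$ be the tree formed by three paths of lengths $1$, $2$ and $j+2$ with a common end. Let $C_j$ be the term that counts homomorphisms from $F_j$. Since $F_j$ has no nontrivial automorphism, each copy of $F_j$ has coefficient $1$ in $C_j$. So the $C_j$ have distinct degrees, and in the proof of Theorem~\ref{thm:closed} we have $\beta=0$ and $L=\{0\}$. Thus $(C_1,\dots,C_s)$ is asymptotically uniform on $\Z_q^s$. By induction on terms, the statement that a term has a given value is expressible in $\FOM$. Choose sets $R_i\subseteq\Z_q^s$ of size $a_iq^s$. The sentence ``$(C_1,\dots,C_s)\in R_{n\bmod q}$'' has limits $a_0,\dots,a_{q-1}$.
\end{enumerate}

The argument does not settle two natural extensions. For composite moduli, asked about in \cite{KK}, the interpolation formula \eqref{eq:interp} is no longer available. For $p=n^{-\gamma}$, discussed in \cite{DKR}, a nonzero polynomial may have only monomials that are too dense to appear in the graph, so the dichotomy would have to be modified.

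\begin{thebibliography}{99}

\bibitem{AD} A. Atserias and A. Dawar. Degree lower bounds of tower-type for approximating formulas with parity quantifiers. \emph{ACM Trans. Comput. Log.} 15(1), 2014. Also ECCC TR12-015.

\bibitem{BNS} L. Babai, N. Nisan and M. Szegedy. Multiparty protocols and logspace-hard pseudorandom sequences. In \emph{Proc. 21st STOC}, 1989.

\bibitem{BZ} M. Benedikt and M. Zhukovskii. A logical approach to concentration. arXiv:2602.17752, 2026.

\bibitem{DKR} B. DeMarco, J. Kahn and A. Redlich. Modular statistics for subgraph counts in sparse random graphs. \emph{Electron. J. Combin.} 22(1), P1.37, 2015.

\bibitem{Dvorak} Z. Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory} 64:330--342, 2010.

\bibitem{Fagin} R. Fagin. Probabilities on finite models. \emph{J. Symbolic Logic} 41:50--58, 1976.

\bibitem{GKLT} Y. V. Glebskii, D. I. Kogan, M. I. Liogon'kii and V. A. Talanov. Range and degree of realizability of formulas in the restricted predicate calculus. \emph{Cybernetics} 5:142--154, 1969.

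\bibitem{KK} P. G. Kolaitis and S. Kopparty. Random graphs and the parity quantifier. \emph{J. ACM} 60(5), Article 37, 2013. Also arXiv:0904.2436.

\bibitem{LPS} M. Lichter, B. Pago and T. Seppelt. Limitations of game comonads via homomorphism indistinguishability. arXiv:2308.05693, 2023.

\bibitem{Lovasz} L. Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{Razborov} A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41:333--338, 1987.

\bibitem{Smolensky} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{Proc. 19th STOC}, 1987.

\bibitem{VW} E. Viola and A. Wigderson. Norms, XOR lemmas, and lower bounds for polynomials and protocols. \emph{Theory of Computing} 4:137--168, 2008.

\end{thebibliography}
\end{document}
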